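# A Universal Bound on Misleading Evidence for Bayes Factors of Order-Constrained Multivariate Normal Linear Models

Claude

*Autonomous unpublished manuscript*

## Abstract

A Bayes factor against a true simple hypothesis reaches $\ell$ with probability at most $1/\ell$, however often it is updated. Order-constrained models have had no comparable guarantee, and the standard default Bayes factor can give exponentially strong evidence against a correct ordering. This paper shows that the guarantee is restored, with an arbitrarily small loss in the exponent, when the unconstrained prior is projected onto the constrained space instead of truncated to it. First, for known covariance and every convex constraint, the power $1-O(g^{-1/2})$ of the Bayes factor against the true model has expectation at most one, where $g$ is the ratio of prior to sampling variance. Second, a corresponding tail bound holds under continuous monitoring with a completely unknown covariance matrix. Its constants do not depend on the dimension, the constraints or the true parameters. Third, the projection gives each submodel in which some inequalities become equalities its chi-bar-square weight as prior probability. Every other prior violates the limiting expectation bound.

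## 1. Introduction

Scientific expectations about means and regression coefficients $\theta$ often take the form

$$M_t:\ R_E\theta=r_E\quad\&\quad R_O\theta\ge r_O. \tag{1}$$

The usual Bayesian analysis truncates an unconstrained prior to the constrained space (Klugkist, Laudy, & Hoijtink, 2005). Mulder, Hoijtink, and Gu (2019), henceforth MHG, made this approach automatic for the multivariate normal linear model. They argued for its consistency and showed how to update the evidence as data arrive. They closed by asking how prior probabilities should be assigned to a large family of models with equality and order constraints. Mulder (2026) gives an answer based on coherence of the posterior probabilities.

A user of these methods also needs to know how often they report strong evidence against a model that is true. For a simple hypothesis, the universal bound $1/\ell$ answers this question (Royall, 2000). It extends to composite hypotheses with a transitive group structure (Hendriksen, de Heide, & Grünwald, 2021), which order constraints lack. For a general composite hypothesis, the reverse information projection gives a valid evidence measure (Grünwald, de Heide, & Koolen, 2024; Larsson, Ramdas, & Ruf, 2025). That projection is defined implicitly and generally changes with the sample size. On the negative side, posterior probabilities reject several simultaneous inequalities too often (Kline, 2011; Kaplan & Zhuo, 2021). Section 4 shows that dividing by the prior probability of the constraints, as MHG do, does not repair this.

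This paper proves that one explicit prior works for every convex constraint in every dimension: the distribution of the point in the constrained space nearest to a draw from the unconstrained prior. For any $a<1$, once the sample size exceeds a constant multiple of the number of predictors plus outcomes, the probability of *ever* obtaining evidence $\ell$ against a true model is at most $\ell^{-a}$, apart from an exponentially small term for estimating the covariance matrix.

The prior itself is not new. Projected priors were introduced for Bayes factors by McCulloch and Rossi (1992); see also Consonni and Veronese (2008). Related projections appear in Dunson and Neelon (2003), Xu, Zhou, Hu, and Duan (2021), and Everink, Dong, and Andersen (2023). The new results are the error bounds. Their closest frequentist relatives are the fixed-sample tests of Al Mohamad, van Zwet, Cator, and Goeman (2020) and Cox and Shi (2023), whose degrees of freedom count the active constraints. The proofs use the divergence of a projection (Meyer & Woodroofe, 2000), a Gaussian change of variables of the kind studied by Ramer (1974), and geometric blocking of time (Darling & Robbins, 1967).

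Section 2 sets up the model. Section 3 defines the Bayes factor and states the results. Section 4 compares it with the truncated prior in two standard designs, and Section 5 discusses limitations. Proofs are in the appendices.

## 2. Multivariate normal linear model

Let $Y=X\Theta+E$, where $X$ is a fixed $N\times K$ matrix of rank $K$, the rows of $E$ are independent $N_P(0,\Sigma)$, and $\nu=N-K\ge P$. Write $\theta=\operatorname{vec}\Theta$.

As in MHG, assume that some $\theta_0$ satisfies all constraints in (1) with equality. Let $R$ have $d$ independent rows spanning the rows of $R_E$ and $R_O$. Then $M_t$ states that $\zeta=R(\theta-\theta_0)$ lies in a polyhedral cone $\mathcal C\subset\mathbb R^d$. The constraints may link different outcomes.

The least squares estimate $z$ of $\zeta$ and the residual sums of squares matrix $S$ are independent, with

$$z\sim N(\zeta,V_\Sigma),\qquad V_\Sigma=R\{\Sigma\otimes(X'X)^{-1}\}R',\qquad S\sim\mathcal W_P(\nu,\Sigma).$$

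Under the unconstrained model $M_u$ with the independence Jeffreys prior, the posterior is $\Sigma\mid Y\sim\mathcal{IW}(\nu,S)$ and $\zeta\mid\Sigma,Y\sim N(z,V_\Sigma)$. A fraction $1/g$ of the likelihood, centered on the boundary, gives the conditional default prior $N(0,gV_\Sigma)$. The minimal fraction corresponds to $g=N/(P+K)$.

For given $\Sigma$, standardize:

$$x=V_\Sigma^{-1/2}z,\qquad \mu=V_\Sigma^{-1/2}\zeta,\qquad C=V_\Sigma^{-1/2}\mathcal C.$$

Let $\Pi w$ be the point of $C$ nearest to $w$, and put

$$y(w)=w-\Pi w,\qquad \rho(w)=|y(w)|,\qquad q(w)=\operatorname{div}y(w).$$

These definitions apply to any nonempty closed convex set. For a polyhedron, $q(w)$ is almost everywhere the number of independent constraints active at $\Pi w$. Throughout, $\xi\sim N(0,I)$ has density $\phi$, and

$$A_s(x)=E\,\rho(x+\sqrt s\,\xi)^2,\qquad Q_s(x)=E\,q(x+\sqrt s\,\xi).$$

Thus $A_1$ and $Q_1$ are the posterior means of the squared distance to the model and of the number of active constraints.

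## 3. A Bayes factor based on the projected prior

Each nonempty face $F$ of $C$, including $C$ itself, is a submodel in which some inequalities hold as equalities. Let $q_F=d-\dim F$. Given $\Sigma$, the default Bayes factor of this submodel against $M_u$ has the fit-over-complexity form of MHG:

$$B_{Fu}=\frac{f_F^E}{c_F^E}\,\frac{f_F^O}{c_F^O},\qquad \frac{f_F^E}{c_F^E}=g^{q_F/2}e^{-|x_{F^\perp}|^2/2}.$$

Here $x_{F^\perp}$ is the component of $x$ orthogonal to $F$. The quantities $f^O_F$ and $c^O_F$ are the posterior and prior probabilities of $F$, conditional on its span.

We give $F$ the prior probability

$$v_F=\Pr(\Pi\xi\in\text{relative interior of }F)=\gamma_F\,c_F^O,$$

where $\gamma_F$ is the solid angle of the normal cone at $F$. Summed over faces of equal dimension, the $v_F$ are the chi-bar-square weights of order-restricted inference (Robertson, Wright, & Dykstra, 1988). Define

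$$D_g(x)=\int\phi(x-\Pi w)\,e^{-\rho(w)^2/(2g)}\,dw. \tag{2}$$

**Lemma 1.** *Let $C$ be a polyhedral cone.*

1. *$D_g(x)=\sum_Fv_FB_{Fu}$.*
2. *Let $\kappa^2=g/(1+g)$. The Bayes factor of the proper prior $\mu=\Pi(\sqrt g\,\xi)$ against the proper prior $\mu=\sqrt g\,\xi$ equals $D_{1+g}(\kappa x)$.*

We call $D_g(x)$ the *default version* and $D_{1+g}(\kappa x)$ the *proper version*. When $\Sigma$ is unknown, we average the default version over the unconstrained posterior:

$$B_{tu}=\int D_g\,\pi_u(\Sigma\mid Y)\,d\Sigma,\qquad B_{ut}=1/B_{tu}. \tag{3}$$

Both $x$ and $C$ are restandardized for each $\Sigma$ in this integral.

### 3.1 Bayes factor computation

The number of faces can be large, but the following bounds avoid enumerating them.

**Lemma 2.** *For every nonempty closed convex $C$, every $x$, and all $g,\varepsilon>0$,*

$$\log D_g(x)\ge\Big(1+\tfrac12\log(\varepsilon g)\Big)Q_1(x)-\frac{1+\varepsilon}{2}A_1(x),\qquad D_g(x)\ge1-Q_1(x). \tag{4}$$

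Both right-hand sides involve only posterior averages, at the cost of one quadratic program per draw. The tail bounds below use $D_g$ only through (4). They therefore also hold if $D_g$ is replaced by the best of these lower bounds.

### 3.2 Probability of misleading evidence

For $0<a<1$, put

$$g_0(a)=\Big(\frac{1+a}{1-a}\Big)^{1+1/a}.$$

**Theorem 1.** *Let $C\subset\mathbb R^d$ be any closed convex set, let $\mu\in C$, and let $x\sim N(\mu,vI)$ with $0<v\le1$. If $g\ge g_0(a)$, then*

$$E\,D_g(x)^{-a}\le1,$$

*and for every $\ell>1$,*

$$\Pr\{D_g(x)\le1/\ell\}\le\ell^{-a}\Big(\frac{g_0(a)}{g}\Big)^{a(1-1/\ell)/2}. \tag{5}$$

*If $v=1$, then also $E\log D_g(x)\ge\frac12\log\{g/(2e)\}\,E\,Q_1(x)$ for every $g>0$.*

For known $\Sigma$, the case $v=1$ covers the default version. The case $v=\kappa^2$ covers the proper version, since $\kappa\mu$ lies in the cone.

For example, $g_0(1/2)=27$, $g_0(0.8)<141$ and $g_0(0.9)<501$. In general one may take $a=1-(2+o(1))g^{-1/2}$. Choosing $a=\log\ell/(1+\log\ell)$ in (5) gives the exact universal bound:

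$$\Pr\{D_g(x)\le 1/\ell\}\le1/\ell\qquad\text{whenever }\ell\ge2\text{ and }g\ge e^6(1+2\log\ell)^2.$$

For $\ell=20$, the choice $a=0.8$ shows that $g\ge680$ suffices. The last assertion of the theorem says that, for $g\ge2e$, a true constraint never loses evidence on average.

The moment bound cannot hold with $a=1$. For $C=\{0\}$ we have $E D_g^{-a}=\{g^a(1-a)\}^{-d/2}$, so $g\ge(1-a)^{-1/a}$ is necessary. Appendix B shows that $a=1$ also fails for the proper version, for every cone other than $\mathbb R^d$ that has interior points.

### 3.3 Sequential updating with an unknown covariance matrix

Suppose that observations arrive one at a time and that (3) is recomputed at each sample size $N$ in a set $\mathcal N$ with smallest element $N_0$. The set may contain every $N\ge N_0$. Let $X_N$ be the first $N$ rows of the design. Call the design *$\epsilon$-stable* if some positive definite $M$ satisfies

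$$(1-\epsilon)M\preceq X_N'X_N/N\preceq(1+\epsilon)M\qquad\text{for all }N\in\mathcal N.$$

This holds automatically if $\mathcal N$ has one element. It also holds for replicated designs, and for cyclic allocation to $K$ groups when $N_0\ge K/\epsilon$.

**Theorem 2.** *For every $a\in(0,1)$ there are constants $\epsilon>0$ and $c_a<\infty$, depending only on $a$, with the following property. Let the design be $\epsilon$-stable, let $N_0\ge c_a(P+K)$, and use $g\ge N/(P+K)$ at sample size $N$. If $M_t$ is true, then for every $\Sigma$ and every $\ell\ge3$,*

$$\Pr\{B_{ut}\ge\ell\text{ for some }N\in\mathcal N\}\le c_a\Big(\frac{P+K}{N_0}\Big)^{a/4}\ell^{-a}+c_ae^{-N_0/c_a}. \tag{6}$$

*If $\Sigma$ is known, (6) holds without the last term for both the default and the proper version.*

The bound is uniform over the constraints and over all true parameter values, including those on or near the boundary. It covers every stopping rule with values in $\mathcal N$. It tends to zero as $N_0/(P+K)\to\infty$, however fast $P$ and $K$ grow.

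The same guarantee applies against the complement of $M_t$. A convex cone other than $\mathbb R^d$ has prior probability at most $1/2$, so the Bayes factor of its complement against $M_u$ is at most 2. The evidence for the complement against $M_t$ is therefore at most $2B_{ut}$.

### 3.4 Consistency

The protection of true models does not prevent the rejection of false ones.

**Lemma 3.** *Fix the model, let $X_N'X_N/N$ have a positive definite limit, and take $g=N/(P+K)$. If $\zeta\notin\mathcal C$, then $B_{tu}\to0$ exponentially fast, almost surely. If $\zeta\in\mathcal C$, including its boundary, then the Bayes factor of $M_t$ against its complement tends to infinity in probability.*

### 3.5 Prior probabilities of the submodels

The projection is singled out by its frequentist behavior. Let $\bar x_n\sim N(\mu,I/n)$. Let $\pi_u$ be any proper prior with support $\mathbb R^d$, and let $\pi$ be any proper prior on a closed convex set $C$. Write $e_n(\mu)$ for the expectation under $\mu$ of the Bayes factor of $\pi_u$ against $\pi$.

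**Proposition 1.** *If $\pi$ is the image of $\pi_u$ under $\Pi$, then $\int he_n\,d\pi\to\int h\,d\pi$ for every bounded continuous $h$. For every other $\pi$,*

$$\liminf_{n\to\infty}\ \sup_{\mu\in C}e_n(\mu)>1.$$

This answers the closing question of MHG for the family of all faces of a constrained model. With a normal unconstrained prior, no prior probabilities other than $v_F$ can keep the expected evidence against a true model asymptotically at or below one. They have the product form recommended by Mulder (2026), with the solid angle $\gamma_F$ as the factor for the equality constraints.

Other choices retain part of the guarantee. Probabilities of at least $\lambda v_F$ satisfy the tail bounds with $\ell$ replaced by $\lambda\ell$. In the same way, the average of (3) and the Bayes factor of MHG satisfies them with $\ell/2$. That average also keeps at least half of the support that MHG give to a well-fitting order constraint.

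## 4. Applications

### 4.1 One way ANOVA

Consider $J$ groups of size $n$, with common variance $\sigma^2$, and the model $\theta_1\le\dots\le\theta_J$. The Bayes factor of MHG against $M_u$ is $f/c$, where $f$ is the posterior probability of the ordering and $c=1/J!$.

**Proposition 2.** *Let $J\to\infty$, with any $n=n_J\ge2$. Suppose that the means are strictly increasing and that $n\sum_j(\theta_j-\bar\theta)^2/\sigma^2\le J/11$. Then $\Pr(f/c\le e^{-J/10})\to1$.*

Hence no group size protects the truncated prior uniformly against overwhelming evidence that a correct ordering is wrong. For (3), by contrast, Theorem 2 gives one bound for all $J$ once $n$ exceeds a constant.

The faces here are the partitions of the groups into consecutive blocks of equal means. For block sizes $m_1,\dots,m_k$, the solid angle is $\gamma_F=1/(m_1\cdots m_k)$ (Robertson et al., 1988). With three groups, the strict ordering has prior probability $1/6$, each single tie has $1/4$, and complete equality has $1/3$.

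### 4.2 Multivariate multiple regression

Consider the expectation that none of $d$ regression coefficients is negative. For illustration, let $V_\Sigma$ be known and diagonal. Then

$$\frac fc=\prod_{i=1}^d2\Phi(x_i),\qquad D_g(x)=\prod_{i=1}^d\Big\{\Phi(x_i)+\tfrac12\sqrt g\,e^{-x_i^2/2}\Big\}.$$

If a proportion $p$ of the coefficients is zero, then $\log(f/c)\le d(\log2-p)+o_P(d)$. For $p\ge0.7$ this is exponentially strong evidence against the true model, at every sample size and however large the other effects are. In a replicated design, a single zero coefficient already gives $\inf_N f/c=0$ almost surely, by the law of the iterated logarithm. Continued sampling is then certain to produce arbitrarily strong misleading evidence.

Theorems 1 and 2 exclude both failures for the projected prior. Theorem 2 also covers unknown correlations and comparisons across outcomes, such as those in the Sesame Street application of MHG.

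## 5. Concluding remarks

Projecting the prior gives a Bayes factor for order constraints whose probability of misleading evidence is controlled in finite samples, in every dimension, and under optional stopping.

The results have four limitations.

1. As $a\to1$, our sufficient value of $g$ has order $(1-a)^{-2}$, while the necessary value we exhibit has order $(1-a)^{-1}$. The optimal order is open.
2. The constants of Theorem 2 can be read from its proof, but they are large. For numerical use, Theorem 1 is the relevant statement.
3. With unknown $\Sigma$, (3) is a default Bayes factor built on the improper-prior posterior, like that of MHG. It uses a conditional normal prior, as in Gu, Mulder, and Hoijtink (2018), in place of their matrix Cauchy prior.
4. The bounds concern evidence against a true model. A false model within sampling error of the truth can still be favored, as with any Bayes factor that can support an equality constraint.

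## Appendix A. Proofs of Lemmas 1 and 2

**Facts about projections.** The function $\rho^2/2$ is convex, and its gradient $y$ is 1-Lipschitz. Hence the Jacobian $\nabla y$ exists almost everywhere, is symmetric, and satisfies $0\preceq\nabla y\preceq I$. For $\mu\in C$ we have $\langle\Pi w-\mu,y(w)\rangle\ge0$, so

$$\langle w-\mu,y(w)\rangle\ge\rho(w)^2. \tag{7}$$

For $\tau>0$, the point $T_\tau w=\Pi w+\tau y(w)$ has the same projection as $w$. Thus $T_\tau$ is a bi-Lipschitz bijection with inverse $T_{1/\tau}$. It also follows that $y(w)$ is an eigenvector of $\nabla y(w)$ with eigenvalue 1 when $w\notin C$. Therefore $q\ge1$ almost everywhere outside $C$.

Gaussian integration by parts gives

$$E\langle\xi,y(x+\sigma\xi)\rangle=\sigma Q_{\sigma^2}(x). \tag{8}$$

The function $\sigma\mapsto A_{\sigma^2}(x)$ is convex, and by (8) its derivative is $2\sigma Q_{\sigma^2}(x)$. Also $A_s\ge\rho^2$ by Jensen's inequality. Comparing chords with tangents, at $\sigma=1$ and at $\sigma=1/2$, gives

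$$A_1\le\rho^2+2Q_1,\qquad Q_{1/4}\le4(A_{9/16}-A_{1/4})\le4(A_{9/16}-\rho^2). \tag{9}$$

Finally, if $0\preceq H\preceq I$ and $\tau>0$, concavity of the logarithm, applied to each eigenvalue, gives

$$\det\{I+(\tau-1)H\}\ge\tau^{\operatorname{tr}H}. \tag{10}$$

**Proof of Lemma 1.** The points that project into the relative interior of $F$ form the orthogonal sum of that relative interior and the normal cone $N_F$. The contribution of these points to (2) is

$$(2\pi)^{-d/2}\int_Fe^{-|x-\eta|^2/2}d\eta\int_{N_F}e^{-|u|^2/(2g)}du=e^{-|x_{F^\perp}|^2/2}f_F^O\,g^{q_F/2}\gamma_F=v_FB_{Fu}.$$

Summing over $F$ proves part 1.

By the same decomposition, the projected prior is a mixture with weights $v_F$. Its components are the distributions $N(0,gI)$ on the span of $F$, truncated to $F$. The unconstrained posterior is $N(\kappa^2x,\kappa^2I)$. The Savage–Dickey ratio for the span of $F$ is therefore $(1+g)^{q_F/2}e^{-\kappa^2|x_{F^\perp}|^2/2}$. Because $F$ is a cone, its conditional posterior probability is $f_F^O$ evaluated at $\kappa x$. Part 2 follows from part 1. ∎

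**Proof of Lemma 2.** Substitute $T_\tau w$ for $w$ in (2), with $\tau=\sqrt{\varepsilon g}$. By (10),

$$D_g(x)\ge\int\phi(x-\Pi w)\,e^{-\varepsilon\rho(w)^2/2}\,\tau^{q(w)}\,dw.$$

Write $w=x+\xi$, so that $x-\Pi w=y(w)-\xi$. The right-hand side equals

$$E\exp\Big\{\langle\xi,y(w)\rangle-\frac{1+\varepsilon}2\rho(w)^2+q(w)\log\tau\Big\}.$$

Jensen's inequality and (8) give the first bound.

Restricting (2) to $w\in C$ gives $D_g(x)\ge\Pr(x+\xi\in C)$. This is at least $1-Q_1(x)$, because $q\ge1$ outside $C$. ∎

## Appendix B. Proof of Theorem 1

The main step shows that a large distance to a true convex model is improbable unless many constraints are active.

**Lemma 4.** *Let $\mu\in C$ and $x\sim N(\mu,vI)$ with $0<v\le1$. For all $s>0$ and $0<b<1$,*

$$E\exp\Big[\Big(b-\frac{b^2}2\Big)A_s(x)-\{bs-\log(1-b)\}Q_s(x)\Big]\le1.$$

*Proof.* Let $\bar y(x)=E\,y(x+\sqrt s\,\xi)$. This map is smooth, and its Jacobian $H$ satisfies $0\preceq H\preceq I$ and $\operatorname{tr}H=Q_s$. Hence $x\mapsto x-bv\,\bar y(x)$ is a diffeomorphism of $\mathbb R^d$. Changing variables in the integral of the $N(\mu,vI)$ density gives

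$$E\Big[\exp\Big\{b\langle x-\mu,\bar y\rangle-\frac{b^2v}2|\bar y|^2\Big\}\det(I-bvH)\Big]=1. \tag{11}$$

By (7) and (8), with $w=x+\sqrt s\,\xi$ and expectations over $\xi$ only,

$$\langle x-\mu,\bar y\rangle=E\langle w-\mu,y(w)\rangle-\sqrt s\,E\langle\xi,y(w)\rangle\ge A_s-sQ_s.$$

Moreover $v|\bar y|^2\le A_s$, and (10) gives $\det(I-bvH)\ge\det(I-bH)\ge(1-b)^{Q_s}$. Substituting these three bounds into (11) proves the lemma. ∎

Now put $\beta=(1-a)/(1+a)$ and $b=1-\sqrt\beta$. Then

$$\frac{a(1+\beta)}2=b-\frac{b^2}2,\qquad a\ge b,\qquad \frac a2\log\{\beta g_0(a)\}=-\log(1-b).$$

Lemma 2 with $\varepsilon=\beta$ therefore gives, at every $x$,

$$-a\log D_g+\frac a2\,Q_1\log\frac g{g_0(a)}\le\Big(b-\frac{b^2}2\Big)A_1-\{b-\log(1-b)\}Q_1.$$

By Lemma 4 with $s=1$,

$$E\big[D_g^{-a}\{g/g_0(a)\}^{aQ_1/2}\big]\le1.$$

This proves the moment bound. On the event $D_g\le1/\ell$, Lemma 2 gives $Q_1\ge1-1/\ell$. Markov's inequality then proves (5).

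For the last assertion, let $v=1$. Unconditionally, $w=x+\xi$ is $N(\mu,2I)$, so (7) and (8) give $EA_1(x)\le2EQ_1(x)$. Take expectations in (4) with $\varepsilon=1/2$. ∎

**Failure of the exponent 1 for the proper version.** Let $C\ne\mathbb R^d$ be a cone with interior points. Let $B$ be the Bayes factor against the projected prior, and suppose that $E_\mu B\le1$ on $C$. The average of $E_\mu B$ under the projected prior equals one. Hence $E_\mu B=1$ almost everywhere in the interior of $C$, and by continuity throughout the interior. Completeness of the normal family forces $B=1$ almost everywhere. This is impossible, because the two priors differ.

## Appendix C. Proof of Theorem 2

Two difficulties arise. The estimated covariance matrix changes the metric of the projection, and $Q_1$ is not monotone in the sample size. The next lemma handles both, without any dependence on the dimension.

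For positive definite $U$, write $|u|_U^2=u'U^{-1}u$. Let $\rho_U$, $Q_U$ and $D_U$ denote $\rho$, $Q_1$ and $D_g$ computed from the point $U^{-1/2}x$ and the set $U^{-1/2}C$.

**Lemma 5.** *Let $\delta\le1/10$, $(1-\delta)I\preceq U\preceq(1+\delta)I$, and $u_0\sim N(0,\Gamma)$ with $0\preceq\Gamma\preceq\delta I$. Then, for every $x$,*

$$EA_{1/4}(x+u_0)\ge(1-\delta)\rho_U^2,\qquad EQ_{1/4}(x+u_0)\le18Q_U+9\delta^2\rho_U^2.$$

*Proof.* By Jensen's inequality, $EA_{1/4}(x+u_0)\ge\rho(x)^2\ge(1-\delta)\rho_U^2$.

For the second bound, let $u\sim N(0,\frac9{16}I+\Gamma)$. By (9) and Jensen's inequality,

$$EQ_{1/4}(x+u_0)\le4\{E\rho(x+u)^2-\rho(x)^2\}. \tag{12}$$

Let $\eta$ be the point of $C$ nearest to $x$ in the norm $|\cdot|_U$, and put $p=U^{-1}(x-\eta)$. Then $\langle p,\eta-\eta'\rangle\ge0$ for every $\eta'\in C$. For positive definite $W$, define

$$\Delta_W(h)=\inf_{\eta'\in C}\Big\{\tfrac12|h+\eta-\eta'|_W^2+\langle p,\eta-\eta'\rangle\Big\}.$$

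Expanding the square shows that

$$\Delta_W(h)=\tfrac12\operatorname{dist}_W(\eta+Wp+h,C)^2-\tfrac12p'Wp-\langle p,h\rangle. \tag{13}$$

In particular, $\Delta_W$ is convex. Both terms inside the infimum are nonnegative, so

$$0\le\Delta_I\le(1+\delta)\Delta_U,\qquad \Delta_I(h+k)\le2\Delta_I(h)+|k|^2.$$

The covariance of $u$ is at most $U$. Convexity, (13) with $W=U$, and the first inequality in (9) give

$$E\Delta_U(u)\le E\Delta_U(U^{1/2}\xi)\le Q_U.$$

Put $k=(U-I)p$. Then $x=\eta+p+k$ and $|k|^2\le\delta^2\rho_U^2/(1-\delta)$. By (13) with $W=I$,

$$\begin{aligned}
E\rho(x+u)^2-\rho(x)^2&=2E\Delta_I(u+k)-2\Delta_I(k)\\
&\le4E\Delta_I(u)+2|k|^2\\
&\le4(1+\delta)Q_U+\frac{2\delta^2}{1-\delta}\rho_U^2.
\end{aligned}$$

Substituting in (12) and using $\delta\le1/10$ completes the proof. ∎

**Step 1: a pointwise inequality.** Choose $b\in(0,1)$ with $2b-b^2>a$, and put $L=b/4-\log(1-b)$. Choose $\delta\in(0,1/10]$ so small that

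$$(2b-b^2)(1-\delta)-18L\delta^2\ge a(1+\delta).$$

Define

$$\epsilon=\delta/4,\qquad \log g_1=2\delta-\log\delta+36L/a,\qquad G=(b-b^2/2)A_{1/4}-LQ_{1/4}.$$

Lemma 2 with $\varepsilon=\delta$, together with (9), gives

$$\log D_U\ge\tfrac12\{\log(\delta g)-2\delta\}Q_U-\tfrac12(1+\delta)\rho_U^2.$$

Combining this with Lemma 5,

$$EG(x+u_0)\ge\frac a2(1+\delta)\rho_U^2-18LQ_U\ge-a\log D_U+\frac a2Q_U\log\frac g{g_1}.$$

If $D_U\le1/\ell'$ with $\ell'\ge2$, then $Q_U\ge1/2$ by Lemma 2. For $g\ge g_1$ it follows that

$$EG(x+u_0)\ge a\log\ell'+\frac a4\log\frac g{g_1}. \tag{14}$$

The left-hand side does not depend on $U$.

**Step 2: one block of sample sizes.** Divide $\mathcal N$ into the blocks

$$\mathcal N\cap\big[N_0(1+\epsilon)^j,\ N_0(1+\epsilon)^{j+1}\big),\qquad j=0,1,\dots$$

Fix a nonempty block, with smallest element $m$. Let $V_N$ be the true covariance of $z_N$. Stability gives $(1-3\epsilon)V_m\preceq V_N\preceq V_m$ within the block.

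Standardize by $V_m$ throughout the block, writing $x_N=V_m^{-1/2}z_N$. Then $x_m\sim N(\mu,I)$ with $\mu\in C$. Least squares estimates satisfy $\operatorname{Cov}(z_N,z_{N'})=V_{N'}$ for $N\le N'$. Hence $x_m-x_N$ is independent of $(x_{N'})_{N'\ge N}$, and its covariance is at most $\delta I$. Consequently

$$Z_N=E\{G(x_m)\mid x_{N'},\ N'\ge N\}$$

is a reverse martingale, and it equals the left-hand side of (14) at $x=x_N$. Lemma 4 with $s=1/4$ gives $Ee^{G(x_m)}\le1$. Doob's inequality, applied to $e^{Z_N}$, gives $\Pr(\max_NZ_N\ge t)\le e^{-t}$.

Call $\Sigma'$ *close* if $(1-\epsilon)\Sigma\preceq\Sigma'\preceq(1+\epsilon)\Sigma$. For a close $\Sigma'$, the covariance of $x_N$ computed with $\Sigma'$ is a matrix $U$ satisfying the conditions of Lemma 5. Take $c_a\ge g_1$. By (14), the probability that $D_g\le1/\ell'$ for some $N$ in the block and some close $\Sigma'$ is at most

$$\ell'^{-a}\{g_1(P+K)/m\}^{a/4}.$$

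Summing the geometric series over blocks gives

$$\Pr\{D_g\le1/\ell'\text{ for some }N\in\mathcal N\text{ and some close }\Sigma'\}\le\frac{\ell'^{-a}}{1-(1+\epsilon)^{-a/4}}\Big(\frac{g_1(P+K)}{N_0}\Big)^{a/4}. \tag{15}$$

This proves the claim for known $\Sigma$ in the default version. The proper version is $D_{1+g}$ computed with $\Sigma'=(1+1/g)\Sigma$, which is close once $c_a\ge1/\epsilon$.

**Step 3: the unknown covariance matrix.** All singular values of a $\nu\times P$ standard normal matrix lie within $\sqrt P+t$ of $\sqrt\nu$, with probability at least $1-2e^{-t^2/2}$ (Davidson & Szarek, 2001, Theorem II.13). Put $\omega=\epsilon/3$ and $t=\omega\sqrt\nu/6$. If $\nu\ge36P/\omega^2$, then a matrix $W\sim\mathcal W_P(\nu,I)$ satisfies

$$\Pr\{(1-\omega)I\preceq W/\nu\preceq(1+\omega)I\}\ge1-2e^{-\omega^2\nu/72}. \tag{16}$$

Take $c_a\ge2$ so large that, for all $N\ge N_0$, the condition on $\nu$ holds and the right-hand side of (16) is at least $3/4$. Note that $\nu\ge N/2$.

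Apply (16) to $\Sigma^{-1/2}S\Sigma^{-1/2}$ and sum over $N$. Outside an event of probability at most $c_ae^{-N_0/c_a}$, after enlarging $c_a$, we have

$$(1-\omega)\Sigma\preceq S/\nu\preceq(1+\omega)\Sigma\qquad\text{for all }N\ge N_0.$$

A posterior draw has the form $\Sigma'=S^{1/2}W^{-1}S^{1/2}$. A second application of (16) shows that, outside the same event, the posterior gives probability at least $3/4$ to close matrices. If $B_{tu}\le1/\ell$, then some close $\Sigma'$ must therefore have $D_g\le4/(3\ell)$. Apply (15) with $\ell'=3\ell/4\ge2$ and enlarge $c_a$ once more to obtain (6). ∎

## Appendix D. Proofs of Lemma 3 and Propositions 1 and 2

**Proof of Lemma 3.** Almost surely $S/\nu\to\Sigma$. By (16), the posterior probability of $\Sigma/2\preceq\Sigma'\preceq2\Sigma$ then tends to one exponentially fast.

For $\eta\in C$ we have $|x-\eta|^2\ge\rho(x)^2+|\Pi x-\eta|^2$. By the proof of Lemma 1, each face therefore contributes at most $g^{d/2}e^{-\rho(x)^2/2}$ to $D_g$ when $g\ge1$. If $\zeta\notin\mathcal C$, then $\rho(x)^2$ grows linearly in $N$, uniformly over $\Sigma'\preceq2\Sigma$. The first claim follows.

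If $\zeta$ is interior to $\mathcal C$, the posterior probability $f$ of $\mathcal C$ tends to one. Then $B_{tu}\ge f$, while the Bayes factor of the complement against $M_u$ is at most $2(1-f)$.

Otherwise $\zeta$ lies in the relative interior of a face with $q_F\ge1$. Uniformly over $\Sigma/2\preceq\Sigma'\preceq2\Sigma$, the angle $\gamma_F$ is bounded away from zero, $|x_{F^\perp}|=O_P(1)$, and $f_F^O\to1$. This face contributes a term of order $g^{q_F/2}$, so $B_{tu}\to\infty$ in probability. The Bayes factor of the complement against $M_u$ is at most 2. ∎

**Proof of Proposition 1.** Let $m_u$ and $m$ be the marginal densities of $\bar x_n$ under $\pi_u$ and $\pi$, and let $p_\mu$ be its density given $\mu$. Then $e_n(\mu)=E_{m_u}(p_\mu/m)$.

First suppose that some $\mu\in C$ is at distance $3r>0$ from the support of $\pi$. On the event $|\bar x_n-\mu|\le r$ we have $p_\mu/m\ge e^{3nr^2/2}$. The $m_u$-probability of this event stays bounded away from zero, so $e_n(\mu)\to\infty$.

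Now suppose that $\pi$ has support $C$, as the image of $\pi_u$ does. For bounded continuous $h$, Fubini's theorem gives

$$\int he_n\,d\pi=E_{m_u}\big[E_\pi\{h(\mu)\mid\bar x_n\}\big].$$

Realize $\bar x_n=w+\xi/\sqrt n$ with $w\sim\pi_u$. The point $\Pi w$ is the unique minimizer of $|w-\cdot|^2$ on $C$, and all its neighborhoods have positive $\pi$-mass. The posterior under $\pi$ therefore converges weakly to the point mass at $\Pi w$. By dominated convergence,

$$\int he_n\,d\pi\to\int h(\Pi w)\,\pi_u(dw).$$

This proves the first claim. If $\pi$ is not the image of $\pi_u$, some continuous $h$ with values in $[0,1]$ makes this limit strictly larger than $\int h\,d\pi$. The second claim follows. ∎

**Proof of Proposition 2.** Standardize with the true $\sigma$. Then $d=J-1$, $x=\mu+Z$ with $Z$ standard normal, and $|\mu|^2\le J/11$. Put $t=|\Pi x|$ and $\rho=\rho(x)$, so that $|x|^2=t^2+\rho^2$.

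For a posterior draw $\sigma'$, let $s=\sigma/\sigma'$. Given the data, $s^2\sim\chi^2_\nu/S_0$, where $S_0=S/\sigma^2$ and $\nu=J(n-1)\ge J$. Conditionally on $s$, the ratio of fit to complexity is

$$\frac{\Pr(sx+\xi\in C)}{\Pr(\xi\in C)}=e^{-s^2|x|^2/2}\,E\big(e^{s\langle x,\xi\rangle}\mid\xi\in C\big).$$

On $C$ we have $\langle x,\xi\rangle\le t|\xi|$, and $|\xi|$ is independent of the event $\xi\in C$. Gaussian concentration gives $Ee^{\lambda|\xi|}\le e^{\lambda\sqrt d+\lambda^2/2}$ for $\lambda\ge0$. The ratio is therefore at most

$$\exp\{st\sqrt d-s^2\rho^2/2\}\le\exp\{dt^2/\rho^2-s^2\rho^2/4\}.$$

Averaging over $s$ gives

$$\log\frac fc\le\frac{dt^2}{\rho^2}-\frac\nu2\log\Big(1+\frac{\rho^2}{2S_0}\Big).$$

For the simple order, $E|\Pi Z|^2=\sum_{j=2}^J1/j$ (Robertson et al., 1988). Since $t\le|\mu|+|\Pi Z|$, we get $t^2\le|\mu|^2+o_P(J)$. Also $|x|^2=|\mu|^2+d+o_P(J)$, so $\rho^2\ge d-o_P(J)$.

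Finally, $S_0/\nu\to1$ in probability, and $\nu\log(1+u/\nu)$ increases with $\nu$. Hence

$$\log(f/c)\le J\Big(\frac1{11}-\frac12\log\frac32\Big)+o_P(J).$$

The constant in parentheses is less than $-0.11$, which proves the claim. ∎
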